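# Exact Markov bridges to arbitrarily rare states in nearly quadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markov bridge is a trajectory of a jump process conditioned on its initial and final states. Existing exact samplers need cubic time in the number $N$ of states when a sparse chain is stiff and the final state is exponentially unlikely. We give a sampler whose preparation takes $m^{1+o(1)}(N+\log(1/Z))$ bit operations up to logarithmic factors, where $m$ counts the transitions and $Z$ is the probability of the final state. For a sparse irreducible chain the cost is $N^{2+o(1)}$, times logarithms of the rates and of the duration. Each jump then costs as much as a step of ordinary kinetic Monte Carlo, up to logarithms. Detailed balance is not required. The method computes the action of the matrix exponential with small relative error in every entry. It rests on a bound on how fast a transition probability can decrease, and on a time step that keeps relative errors under control.

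## I. Introduction

Conformational changes, nucleation and the commitment of a cell to a fate are rare on the time scale of the microscopic dynamics. A direct simulation may never see them. Bridges avoid this wait by conditioning the dynamics on its outcome [1,2].

Le Treut, Ancheta, Huber, Orland and Yllanes [3] developed this approach for master equations. They sample the conditioned process with a time-dependent Gillespie algorithm, whose rates contain ratios of transition probabilities. These are obtained by diagonalizing the rate matrix in $O(N^3)$ operations. The authors point out that this step is unreliable for non-normal matrices, and they leave a better evaluation open. The task is delicate because a ratio of two tiny probabilities requires *relative* accuracy in both.

Let $\Lambda$ be the largest escape rate, $t_{\rm f}$ the duration, and $Z$ the probability of the prescribed outcome. Three other routes are known.

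- Uniformization [4] uses only positive numbers. It costs about $m(\Lambda t_{\rm f}+\log(1/Z))$, which is prohibitive for stiff chains.
- Scaling and squaring can be made accurate in every entry [5,6], but it multiplies dense $N\times N$ matrices.
- Rational approximation is nearly linear for undirected graphs at moderate accuracy [7]. Its error is bounded in norm, so the tolerance must be smaller than $Z$. Both the number of iterations and the word length then grow with $\log(1/Z)$.

If $m=O(N)$, $\Lambda t_{\rm f}\ge N^2$ and $\log(1/Z)$ is of order $N$, all these bounds are at least cubic in bit operations. Guided proposals [8] avoid the matrix exponential, but their efficiency depends on the quality of a supplied guide. The recent subnetwork method [9] treats stiff chains, but samples first exits rather than bridges. For diagonally dominant *linear systems*, Ghadiri, Nguyen and Yang [10] achieved entrywise accuracy in $mN^{1+o(1)}$ bit operations.

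Here we reach essentially that bound for the matrix exponential and for exact bridges. In effect, the factor $\Lambda t_{\rm f}$ in the cost of uniformization is replaced by $N$. To our knowledge, this is the first subcubic bound in the regime just described.

In Sec. II we bound the rate of change of transition probabilities, build the time step, and turn its output into an exact sampler. Section III gives the main theorem and examples, and Sec. IV discusses limitations. The longer proofs are in the appendices.

## II. Model

### A. Master equation and bridge rates

As in [3], $W_{\beta\alpha}$ is the rate from $\alpha$ to $\beta$. The backward generator $L$ has entries $L_{\alpha\beta}=W_{\beta\alpha}$ for $\alpha\ne\beta$ and $L_{\alpha\alpha}=-\Gamma_\alpha$, where $\Gamma_\alpha\le\Lambda$ is the escape rate. Write
$$p_t(\alpha,\beta)=(e^{tL})_{\alpha\beta},\qquad Z=p_{t_{\rm f}}(\alpha_{\rm i},\alpha_{\rm f})>0,\qquad A=2+\Lambda t_{\rm f}.$$
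Let $m$ be $N$ plus the number of nonzero rates, and let $D$ be the largest number of moves out of a state. Absolute values and inequalities between vectors or matrices are entrywise. The letter $C$ denotes absolute constants.

The bridge jumps from $\alpha$ to $\beta$ at rate $L_{\alpha\beta}Q_\beta(t)/Q_\alpha(t)$, with $Q_\alpha(t)=p_{t_{\rm f}-t}(\alpha,\alpha_{\rm f})$ [1,3]. We use the remaining time $s=t_{\rm f}-t$ and study
$$q(s)=e^{sL}f,\qquad \eta\le f_\alpha\le1,$$
where $0<\eta\le1/2$. For bridges, $f$ equals 1 at $\alpha_{\rm f}$ and $\eta$ elsewhere. A rejection step will remove the effect of this floor.

For a tolerance $0<\varepsilon\le1/2$, all logarithmic factors are powers of
$$\lambda=\log\!\big[NA\,\varepsilon^{-1}\log(4/\eta)\big].$$
Inputs are floating-point numbers of $\lambda^{O(1)}$ bits. Preparation is counted in bit operations. Sampling is counted in the arithmetic in which Gillespie's algorithm is exact, with real numbers, exponentials and uniform variates.

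### B. Rate of change of a transition probability

**Proposition 1.** *If $p=p_t(\alpha,\beta)>0$ and $t>0$, then*
$$-\log\frac1p-B(t)\ \le\ t\,\partial_t\log p\ \le\ N-1,\qquad B(t)=N\log\!\big[N(2+\Lambda t)^3\big]+4. \tag{1}$$

The upper bound is known. O'Cinneide [11] conjectured, and Yao [12] proved, that if $g$ is the density of the absorption time of a chain with $N$ transient states, then $g(t)/t^{N-1}$ is nonincreasing. To apply this, make our chain irreducible by adding small rates, and add a small absorption rate at $\beta$. The density is then proportional to the perturbed $p_t(\alpha,\beta)$, and monotonicity survives as the perturbations vanish.

The lower bound is proved in Appendix B. It resembles Li–Yau inequalities on graphs [13], but needs neither curvature nor symmetry.

Set $H=B(t_{\rm f})+\log(N/\eta)+1$. Proposition 1 controls all derivatives of $q$:
$$|L^kq(s)|\le(kH/S)^k\,q(s)\qquad(k\ge1,\ \ 0<S\le t_{\rm f},\ \ s\ge S). \tag{2}$$

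*Proof.* We have $p\log(1/p)\le p\log(N/\eta)+\eta/N$. If $\eta\le g\le1$, then also $\eta\le e^{tL}g\le1$, and (1) gives
$$t\,|Le^{tL}|\,g\le He^{tL}g\qquad(t\le t_{\rm f}).$$
Apply this $k$ times with $t=S/k$, using $L^ke^{SL}=(Le^{tL})^k$. Then multiply by the nonnegative matrix $e^{(s-S)L}$. ∎

### C. Time stepping with relative accuracy

By (2), about $H$ points resolve $q$ on each interval $[S,2S]$, however stiff the chain is. The difficulty is to step between them. Rational schemes that preserve positivity for all generators have order one [14]. A scheme with negative weights could multiply relative errors by a constant at each step, which would lose about $H$ digits.

We use implicit Euler steps followed by a signed correction. Let $c$ be a large absolute constant, and put $J=\lceil c\lambda\rceil$, $K=J^2$ and $M=K^4$. Define
$$\Psi_K(z)=-M\sum_{j=2}^K\frac{z^j}{j},\qquad r(z)=(1-z)^{-M}\sum_{k=0}^K\frac{\Psi_K(z)^k}{k!}. \tag{3}$$
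This is a polynomial of degree $M$ in $(1-z)^{-1}$. The first factor is a delay with a nearly Gaussian blur. The second undoes the blur at low frequencies, in the manner of Hermite filters [15]. Following [16], we analyze powers of $r$ through their Laplace kernels.

**Lemma 2.** *For $1\le j\le2^K$ we have $r(z)^j=\int_0^\infty\kappa_j(y)e^{yz}\,dy$, where*
$$|\kappa_j(y)|\le Ce^{-|y-jM|/M}.$$
*Moreover, $\int\kappa_1(y)(y-M)^a\,dy=\delta_{a0}$ for $0\le a\le K$.*

The proof is in Appendix C.

Let $G\ge1$ be the least integer for which $S_0=2^{-G}t_{\rm f}$ satisfies $2\Lambda S_0\le1$. Divide each of the $G$ intervals $[S,2S]$ between $S_0$ and $t_{\rm f}$ into $n=\lceil8KH\rceil$ cells. For large $c$ we have $n\le2^K$. Put
$$h=S/n,\qquad\tau=h/M,\qquad\gamma=H/S.$$
We cross a cell by applying $r(\tau L)$. For $s\ge S$ and $j\le n$, this step satisfies
$$|e|\le q(s)\ \Longrightarrow\ |r(\tau L)^je|\le CM\,q(s+jh), \tag{4}$$
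$$|r(\tau L)q(s)-q(s+h)|\le CM4^{-K}q(s+h). \tag{5}$$

*Proof.* Lemma 2 gives $r(\tau L)^j=\int\kappa_j(y)e^{y\tau L}dy$. By (2) with $k=1$,
$$q(s+y\tau)\le e^{\gamma\tau|y-jM|}q(s+jh),\qquad\gamma\tau\le\frac1{8KM}.$$
Integration against $|\kappa_j|$ gives (4).

For (5), expand $q(s+y\tau)$ about $y=M$ to degree $K-1$. The polynomial integrates to $q(s+h)$. By (2), the remainder is at most
$$\frac{(K\gamma\tau)^K|y-M|^K}{K!}\,e^{\gamma\tau|y-M|}\,q(s+h).$$
Its integral against $|\kappa_1|$ is at most $CM(2K\gamma h)^Kq(s+h)$, and $2K\gamma h\le1/4$. ∎

The factor $CM$ in (4) is paid once per doubling of time, not once per step. Suppose that the initial vector and each step are evaluated with relative error $O(4^{-K})$. By (4) and (5), every computed vector then has relative error at most
$$n(CM)^{G+2}4^{-K}\le2^{-K}. \tag{6}$$
The last inequality holds for large $c$, since $G=O(\lambda)$ and $\log n=O(\lambda+\log c)$.

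On the short interval $[0,S_0]$ we use uniformization, with
$$\Pi=I+\frac L{2\Lambda},\qquad\pi_k=e^{-2\Lambda S_0}\frac{(2\Lambda S_0)^k}{k!}.$$
Appendix D implements these steps and proves the following.

**Proposition 3.** *In $m^{1+o(1)}(N+\log(1/\eta))\lambda^{O(1)}$ expected bit operations, on numbers of $\lambda^{O(1)}$ bits, one can compute two objects.*

1. *Vectors $y_k$ with $y_0=f$ and $y_{k+1}\ge\Pi y_k$. They satisfy $y_k\le(1+4^{-K}/2)\,\Pi^kf$ up to an index $k_*=O(K+\log(1/\eta))$, and $y_k=\mathbf 1$ beyond it.*
2. *A function $u$ on $[S_0,t_{\rm f}]$ with $q\le u\le(1+\varepsilon)q$. On each cell it is a scalar exponential times a polynomial of degree $J$, and $u'\ge Lu$. At cell boundaries it can only jump upward, and $u(S_0)\ge\sum_k\pi_ky_k$.*

### D. Kinetic Monte Carlo implementation

We use $u$ as a guide in the sense of [8]. Because $u'\ge Lu$, its error can be removed exactly by abandoning some runs.

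Start at $\alpha_{\rm i}$ and let $s$ decrease from $t_{\rm f}$. In state $\alpha$:

- jump to $\beta$ at rate $L_{\alpha\beta}u_\beta/u_\alpha$;
- abandon the run at rate $(u'-Lu)_\alpha/u_\alpha$;
- at a cell boundary, continue with probability $u_\alpha(s^-)/u_\alpha(s^+)$.

The two rates add up to $\Gamma_\alpha+u'_\alpha/u_\alpha$. The probability of no event between $s$ and $s'<s$ is therefore explicit:
$$e^{-\Gamma_\alpha(s-s')}\,\frac{u_\alpha(s')}{u_\alpha(s)}. \tag{7}$$

On reaching $S_0$ in state $\alpha$, draw $k$ with probability $\pi_ky_{k,\alpha}/u_\alpha(S_0)$, and place $k$ independent uniform times in the remaining interval. When $j$ of these times remain, move at the next one from the current state $\alpha$ to $\beta$ with probability $\Pi_{\alpha\beta}y_{j-1,\beta}/y_{j,\alpha}$. In each draw, the leftover probability abandons the run.

All the ratios of $u$ and $y$ telescope. Relative to the original process $X$, a completed run has density
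$$\frac{f(X_{t_{\rm f}})}{u_{\alpha_{\rm i}}(t_{\rm f})}. \tag{8}$$
We keep it if it ends at $\alpha_{\rm f}$. The density (8) is constant on such paths, so the accepted path has exactly the bridge law.

## III. Results

### A. Cost of exact bridges

**Theorem.** *Consider any chain and endpoints with $Z>0$, and let $\lambda_*=\log[NA\log(4/Z)]$. The value of $Z$ need not be known. After a preparation of*
$$m^{1+o(1)}\big(N+\log(1/Z)\big)\,\lambda_*^{O(1)} \tag{9}$$
*expected bit operations, independent exact bridges can be drawn in $D(1+\bar n)\lambda_*^{O(1)}$ expected operations each. Here $\bar n$ is the mean number of jumps of the bridge.*

*Suppose further that $\alpha_{\rm f}$ is reachable from every state. Let $w$ be the smallest nonzero rate and $t_0=\min(t_{\rm f},1/\Lambda)$. Then (9) is at most*
$$m^{1+o(1)}N\,\log^{O(1)}\!\frac{NA}{wt_0},$$
*however small $Z$ is.*

*Proof.* Apply Proposition 3 with $\varepsilon=1/\log(4/\eta)$, for $\eta=2^{-N},2^{-2N},2^{-4N},\dots$. Stop when $u_{\alpha_{\rm i}}(t_{\rm f})\ge6A\eta$. Since $q_{\alpha_{\rm i}}(t_{\rm f})=Z+\eta(1-Z)$, this happens at the latest when $\eta\le Z/(6A)$, and it guarantees $Z\ge3A\eta$. Thus $\log(1/\eta)=O(N+\log(A/Z))$ and $\lambda=O(\lambda_*)$. Summing the costs gives (9).

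By (8), a run is accepted with probability $Z/u_{\alpha_{\rm i}}(t_{\rm f})\ge1/2$.

We next count jumps, including those of abandoned runs. A run still alive at remaining time $s\ge S_0$ has density $u_X(s)/u_{\alpha_{\rm i}}(t_{\rm f})$, where $X$ is its current state, and $u\le(1+\varepsilon)q$. Its jump intensity is therefore at most $1+\varepsilon$ times that of the path measure weighted by $f(X_{t_{\rm f}})/Z$. Under that measure, the integral of the number of jumps is at most
$$\frac{Z\bar n+\eta\Lambda t_{\rm f}}Z\le\bar n+1.$$
The bound on $y_k$ gives the same conclusion, up to a constant, on the last interval. There, the self-transitions of $\Pi$ and the tail $k>k_*$ add $O(1)$ events on average. Appendix D shows that each event costs $D\lambda^{O(1)}$ operations.

For the last statement, every state has a path to $\alpha_{\rm f}$ of length $d<N$. The chain follows it during a time $t_0$ with probability at least $e^{-1}(wt_0)^d/d!$. Conditioning on the state at time $t_{\rm f}-t_0$ gives
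$$Z\ge e^{-1}(wt_0/N)^N. \tag{10}$$
Insert this in (9). ∎

The bound (10) holds for every initial state. Taking $\eta$ to be $\varepsilon$ times its right-hand side, Proposition 3 gives all entries of $Q(0)$ with relative error $O(\varepsilon)$. The cost is the same, up to powers of $\log(1/\varepsilon)$. This supplies the reliable evaluation asked for in [3].

### B. Sharpness for 1D diffusion

The two terms in the lower bound (1) are both needed. For a state that is left at rate $\Lambda$ and never re-entered, $p=e^{-\Lambda t}$ and $t\,\partial_t\log p=-\log(1/p)$.

For the other term, take the periodic lattice with forward rate 1 and backward rate 0. Fourier transformation gives
$$Np_t(\alpha,\beta)=\sum_{-N/2<k\le N/2}\exp\!\Big[t\big(e^{2\pi ik/N}-1\big)+\frac{2\pi ik(\alpha-\beta)}N\Big].$$
For $N^2\le t\le2N^2$, the $k$th term has modulus at most $e^{-8k^2}$. Hence, uniformly as $N\to\infty$,
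$$Np_t(\alpha,\beta)=\sum_{k\in\mathbb Z}e^{-2\pi^2k^2t/N^2}\,e^{2\pi ik(t+\alpha-\beta)/N}+o(1).$$
The sum is a wrapped Gaussian that travels around the ring in time $N$. Each probability thus rises and falls by a fixed factor about $N$ times.

It follows that $-t\,\partial_t\log p$ reaches order $N$, while $\log(1/p)=\log N+O(1)$. So $B$ is optimal up to its logarithm.

It also follows that a piecewise polynomial approximation, at a small enough fixed relative error, crosses the level $1/N$ at least a constant times $N$ times. It therefore needs $\Omega(N)$ coefficients per state. Our table has $N^2$ entries up to logarithms, which is optimal among tables of this kind.

### C. The Müller–Brown potential and cell-fate networks

Consider a potential on a square grid, with nearest-neighbor rates $e^{-\Delta U/2k_{\rm B}T}$. Let $b$ be the largest energy step between neighbors in units of $k_{\rm B}T$. Then $m\le5N$, $\Lambda\le4e^{b/2}$ and $w\ge e^{-b/2}$. The preparation costs
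$$N^{2+o(1)}\,(1+b+|\log t_{\rm f}|)^{O(1)}.$$
In [3] the Müller–Brown potential was clipped so that probability ratios would fit in double precision. No clipping is needed here, because the word length depends on $Z$ only through $\log\log(1/Z)$.

The cell-fate rates of [3] come from a nearest-neighbor graph of cells and violate detailed balance. The theorem covers such chains, even when the generator is not diagonalizable. If some cells cannot reach the chosen final state, (9) still applies.

## IV. Discussion

For sparse irreducible chains, exact bridges can be prepared in nearly quadratic time, however stiff the chain and however rare the outcome. The reason is that an $N$-state chain changes its transition probabilities at a relative rate of at most about $(N+\log(1/p))/t$.

The result is a complexity bound, and the algorithm has not been tested numerically. Its logarithmic factors are large: one step uses $M=O(\lambda^8)$ linear solves. A practical version would need a more economical choice of $r$. When $Z$ is not very small, methods with normwise guarantees can be faster. Finally, Sec. III B limits only tabulated approximations. We do not prove that every bridge sampler needs quadratic time.

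## Appendix A: Pseudo code

**Preparation**, for given $\eta$ and $\varepsilon$:

1. Compute $y_0,\dots,y_{k_*}$, and set $v\leftarrow\sum_k\pi_ky_k$.
2. For each cell, in order of increasing $s$:
   - store $L^kv/k!$ for $0\le k\le J$;
   - compute $x_j=(I-\tau L)^{-j}v$ for $j\le M$;
   - set $v\leftarrow\sum_jc_jx_j$, where $r(z)=\sum_jc_j(1-z)^{-j}$.

**Sampling:**

1. Set $(\alpha,s)\leftarrow(\alpha_{\rm i},t_{\rm f})$.
2. Draw the next event from (7), and either jump or restart. Repeat until $s=S_0$.
3. Complete the path with the vectors $y_k$. Restart if the run is abandoned or misses $\alpha_{\rm f}$.

## Appendix B: The lower bound in Proposition 1

### 1. Conditioned Poisson flows

On a finite set $V$, let $n_{ab}$, $a\ne b$, be independent Poisson variables with means $c_{ab}\ge0$. Let $\operatorname{div}n$ be outflow minus inflow, and put $\rho(d)=\mathbb P(\operatorname{div}n=d)$. For distinct vertices $o,i,v$, we claim that
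$$\rho(d)\,\rho(d+2\delta_o-\delta_i-\delta_v)\le\rho(d+\delta_o-\delta_i)\,\rho(d+\delta_o-\delta_v). \tag{11}$$
This is a Rayleigh inequality, of the kind familiar from stable polynomials [17].

Put $R$ particles on each vertex, and move each one independently from $a$ to $b$ with probability $c_{ab}/R$. As $R\to\infty$, the numbers of moves converge in law to $n$. The generating polynomial of the final occupation numbers is a product of linear forms with nonnegative coefficients. It is therefore *stable*: it has no zero when all variables lie in the upper half-plane.

Differentiate it $R-d_a$ times in $z_a$ for each $a\ne o$. Then set $z_o=1$, and set all variables other than $z_o,z_i,z_v$ to zero. By the Gauss–Lucas and Hurwitz theorems, the result $F(z_i,z_v)$ is stable or zero.

Suppose $F(0,0)>0$. By stability, $(\partial_vF/F)(z_i,0)$ has nonpositive imaginary part for $z_i$ near 0 in the upper half-plane. It is real for real $z_i$, so its derivative at 0 is nonpositive. Thus $F\,\partial_i\partial_vF\le\partial_iF\,\partial_vF$ at the origin. This is also true if $F(0,0)=0$.

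By homogeneity, these four values are the particle versions of the four probabilities in (11), multiplied by factorials that cancel. Letting $R\to\infty$ proves (11).

**Lemma 4.** *If $\rho(d)>0$, then*
$$\mathbb E\Big[\sum n_{ab}\ \Big|\ \operatorname{div}n=d\Big]+|V|-1\ \ge\ \inf_{\phi>0}\sum c_{ab}\frac{\phi_b}{\phi_a}.$$

*Proof.* The left side is continuous in $c$ and the right side is nondecreasing, so we may assume that all $c_{ab}>0$. Fix $v$ and set $\phi_b=\rho(d+\delta_b-\delta_v)$. The Poisson identity $\mathbb E[n\,g(n)]=c\,\mathbb E[g(n+1)]$ gives
$$\sum_bc_{ab}\frac{\phi_b}{\phi_a}=\mathbb E\big[\text{outflow of }a\ \big|\ \operatorname{div}n=d+\delta_a-\delta_v\big]. \tag{12}$$

For $a\ne v$, split $a$ into a vertex $o$ carrying its outgoing edges and a vertex $i$ carrying its incoming edges. Let $\mu_k$ be the probability that $a$ has inflow $k$ and the divergence is $d$. Let $\nu_k$ be the same probability for the divergence $d+\delta_a-\delta_v$. In the split network, (11) reads
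$$\mu_k\nu_{k+1}\le\mu_{k+1}\nu_k.$$
The supports are $k\ge\max(0,-d_a)$ for $\mu$ and $k\ge\max(0,-d_a-1)$ for $\nu$. So the likelihood ratio $\nu/\mu$ is nonincreasing, and the conditional mean inflow is no larger under $\nu$ than under $\mu$.

Hence (12) exceeds the mean outflow given $\operatorname{div}n=d$ by at most 1. For $a=v$ the two are equal. Summing over $a$ proves the lemma. ∎

### 2. From flows to bridges

Consider the bridge from $\alpha$ to $\beta$ of duration $t$. Let $\mathcal N$ be its number of jumps, and $x_a$ the time it spends in $a$. Multiplying all rates by a common factor and differentiating gives
$$t\,\partial_t\log p=\mathbb E_{\rm br}\Big[\mathcal N-\sum_a\Gamma_ax_a\Big]. \tag{13}$$

Let $V$ be the set of visited states. The last exits from the states of $V\setminus\{\beta\}$ form a tree $\mathcal T$ directed toward $\beta$. Let $n_{ab}$ count the other jumps. On the set where $\operatorname{div}(n+\mathbf 1_{\mathcal T})=\delta_\alpha-\delta_\beta$, the joint density of $(V,\mathcal T,x,n)$ is proportional to
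$$e^{-\sum_a\Gamma_ax_a}\prod_{(a,b)\in\mathcal T}L_{ab}\ \prod_{a\ne b\in V}\frac{(x_aL_{ab})^{n_{ab}}}{n_{ab}!}. \tag{14}$$

This formula is known [18]. To check it, put $k_a=\sum_bn_{ab}$. By the BEST theorem, every ordering of the non-tree exits at each state gives exactly one path. There are $k_a!/\prod_bn_{ab}!$ such orderings at $a$. The $k_a+1$ holding times at $a$ contribute the volume $x_a^{k_a}/k_a!$.

Given $(V,\mathcal T,x)$, the variable $n$ is thus a Poisson flow with means $x_aL_{ab}$, conditioned on its divergence. Also $\mathcal N=\sum n_{ab}+|V|-1$. Introduce the Donsker–Varadhan functional [19]
$$I(x)=\sup_gE_g(x),\qquad E_g(x)=\sum_{a\ne b}x_aL_{ab}\big(1-e^{g_b-g_a}\big).$$
Taking $g=\log\phi$ on $V$ and $g\to-\infty$ outside $V$, Lemma 4 and (13) give
$$t\,\partial_t\log p\ge-\mathbb E_{\rm br}\,I(x). \tag{15}$$

### 3. The mean of the functional

Put $A_t=2+\Lambda t$. Given $x$, choose $g$ with $E_g\ge I-1\ge-1$. We simplify $g$ in two steps.

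First, sort its values and shrink every gap larger than $\log A_t$ to $\log A_t$. Each factor $e^{g_b-g_a}$ then either does not increase or ends up at most $1/A_t$. So $E_g$ falls by at most 1. After a shift, the values lie in $[0,(N-1)\log A_t]$.

Second, round the values down to multiples of $1/A_t$. Before rounding, $\sum x_aL_{ab}e^{g_b-g_a}\le\Lambda t+2=A_t$. So $E_g$ falls by at most $A_t(e^{1/A_t}-1)\le2$.

Therefore $I(x)\le4+\max_{g\in\mathcal G}E_g(x)$, where $\mathcal G$ is a fixed set of at most $(NA_t^2)^N$ vectors.

Under the unconditioned process, $\exp[g(X_t)-g(X_0)+E_g]$ has mean 1. Hence $\mathbb E\,e^{E_g}\le A_t^N$ for $g\in\mathcal G$. Conditioning on the endpoint costs a factor $1/p$, and Jensen's inequality gives
$$\mathbb E_{\rm br}I\le4+\log\sum_{g\in\mathcal G}\mathbb E_{\rm br}e^{E_g}\le\log\frac1p+B(t).$$
With (15), this completes the proof. ∎

## Appendix C: Proof of Lemma 2

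The function $r^j$ is rational, vanishes at infinity, and has its only pole at 1. So the kernel $\kappa_j$ exists for $\operatorname{Re}z<1$.

For $|z|<1$, put $\Psi=M[z+\log(1-z)]$ and $\Theta(\xi)=\int_0^\xi\zeta^Ke^{-\zeta}d\zeta/K!$. Then
$$r(z)e^{-Mz}=e^{\Psi_K-\Psi}\,\big[1-\Theta(\Psi_K)\big]. \tag{16}$$
The right side is $1+O(z^{K+1})$, which proves the statement about moments.

We now show that, for large $K$ and $|\operatorname{Re}z|\le1/M$,
$$|r(z)e^{-Mz}|\le\min\Big(1+2^{-K},\ \frac C{1+|z|^2}\Big). \tag{17}$$
For $|z|\le1/2$ we have $|\Psi_K|\le M|z|^2$. For $|z|\le4K^{-3/2}$ we also have $|\Psi-\Psi_K|\le4^{-K}$.

*Case $|z|\le K^{-2}$.* Here $|\Psi_K|\le1$, so $|\Theta(\Psi_K)|\le e/(K+1)!$. Now use (16).

*Case $K^{-2}\le|z|\le4K^{-3/2}$.* The point $z$ is within an angle $O(K^{-2})$ of the imaginary axis, and $\Psi_K=-\tfrac12Mz^2(1+O(|z|))$. Thus $|\Psi_K|\le16K$, and its argument is $\vartheta=O(K^{-3/2})$.

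Along the ray $\zeta=ye^{i\vartheta}$, the integrand of $\Theta$ has phase $(K+1)\vartheta-y\sin\vartheta=O(K^{-1/2})$. Consequently $|\arg\Theta|\le\pi/4$. Also $|\Theta|\le(\cos\vartheta)^{-K-1}\le\sqrt2$. Together these give $|1-\Theta|\le1$, and (16) applies again.

In the remaining cases we use $|e^{-Mz}|\le e$ and $|1-z|^2\ge(1-2/M)(1+|z|^2)$. The latter gives $|1-z|^{-M}\le4(1+|z|^2)^{-M/2}$.

*Case $4K^{-3/2}\le|z|\le1/2$.* The sum in (3) is at most $8^Ke^{|\Psi_K|/8}$ in modulus, and $\log(1+|z|^2)\ge7|z|^2/8$. Therefore
$$|r|\le4\cdot8^Ke^{-5M|z|^2/16}\le4\cdot8^Ke^{-5K}.$$

*Case $|z|\ge1/2$.* Here $|\Psi_K|\le MK(1+|z|^2)^{K/2}$, so
$$|r|\le4(K+1)(MK)^K(1+|z|^2)^{-(M-K^2)/2}\le\frac{e^{-K}}{1+|z|^2}.$$

This proves (17). For $j\le2^K$, the integral of $|re^{-Mz}|^j$ along either line $\operatorname{Re}z=\pm1/M$ is then at most $C$. Laplace inversion on these lines gives $|\kappa_j(y)|\le Ce^{\pm(jM-y)/M}$. We choose the better sign. ∎

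## Appendix D: Finite precision and event times

### 1. The initial vector

Set $y_0=f$. Obtain $y_{k+1}$ by evaluating $\Pi y_k$, rounding upward, and capping the entries at 1. The diagonal of $\Pi$ is at least $1/2$, so no cancellation occurs. A mantissa of $O(K)$ bits gives the bound in Proposition 3.

Choose $k_*=O(K+\log(1/\eta))$ so that $\sum_{k>k_*}k\pi_k\le\eta4^{-K}/2$. Since $q\ge\eta$,
$$q(S_0)\le\sum_k\pi_ky_k\le(1+4^{-K})\,q(S_0).$$

### 2. One step

Suppose that $v$ approximates $q(s)$ within relative error $2^{-K}$, as (6) ensures inductively. Expanding (3) in powers of $1-z$ gives $\sum_j|c_j|\le2^{O(K^2)}$.

The vector $(I-\tau L)^{-j}q(s)$ is an average of $q(s+y\tau)$ over a gamma distribution. By (2), it lies between $(1+\gamma\tau)^{-j}q(s)$ and $(1-\gamma\tau)^{-j}q(s)$. So every $x_j$ is within a factor 2 of $v$.

The matrix $(I-\tau L)^{-1}$ is nonnegative, so the relative errors of successive solves add. It therefore suffices to perform each solve with relative error $2^{-CK^2}$. The combination $\sum c_jx_j$ then has relative error at most $4^{-K}$.

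Rescale each system by $v$:
$$\hat A=\operatorname{diag}(v)^{-1}(I-\tau L)\operatorname{diag}(v).$$
By (2), $|L|q\le(\gamma+2\Lambda)q$. Hence
$$\tau|Lv|\le\tau\gamma q+2^{-K}\tau(\gamma+2\Lambda)q\le v/2.$$
Thus $\hat A$ has nonpositive off-diagonal entries and row sums in $[1/2,3/2]$. It follows that $\|\hat A^{-1}\|_\infty\le2$ and $\|\hat A\|_\infty\le2A$. The rescaled right-hand sides and solutions have entries in $[1/2,2]$. We may therefore round the system to $O(K^2)$-bit fixed point and clear denominators.

We use the following result of [10], which is based on the directed Laplacian solver of [20]. It is their theorem on row diagonally dominant systems with parameter $T=1$.

> Consider an invertible, row diagonally dominant matrix with nonpositive off-diagonal entries and condition number $\varkappa$, and a right-hand side $b\ge0$. Let all data be integers bounded by $U$. Every solution entry of size at least $(NU)^{-2}\|b\|_1$ can be found to relative error $\delta$, with probability at least $1/2$, in $(m+N^{1+o(1)})\log^{O(1)}(NU\varkappa/\delta)$ bit operations.

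All our solution entries exceed this threshold. Since $\|\hat A^{-1}\|_\infty\le2$, a small residual certifies a solve, and we repeat any solve that fails this test. Randomness thus affects only the running time.

There are $GnM=(N+\log(1/\eta))\lambda^{O(1)}$ solves, which gives the cost in Proposition 3.

### 3. The function $u$

Number the cells $j=0,\dots,Gn-1$. Let $s_j$ be the left end of cell $j$, and $v_j$ the computed vector there. Define
$$U_j(s)=\sum_{k=0}^J\frac{(s-s_j)^k}{k!}L^kv_j.$$
By (2), $h^k|L^kq|/k!\le(e\gamma h)^kq\le2^{-k}q$. Also $h|L|q\le2Aq$. So the computed value of $h^kL^kv_j$ differs from $h^kL^kq(s_j)$ by at most $C(k+1)(2A)^k2^{-K}q(s_j)$. On the cell, therefore,
$$|U_j-q|+h|U_j'-q'|\le\varepsilon_0q,\qquad\varepsilon_0=C\big[J2^{-J}+J^3(2A)^J2^{-K}\big].$$

Put $\varepsilon_1=\varepsilon/(8Gn)$. Since $K=J^2$, a large enough $c$ gives $\varepsilon_0\le\varepsilon_1/(10A)$. Then
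$$h|U_j'-LU_j|\le(1+2A)\varepsilon_0q\le\varepsilon_1U_j/2.$$
Set
$$u(s)=\exp\!\Big[\varepsilon_1\Big(2j+1+\frac{s-s_j}h\Big)\Big]\,U_j(s).$$
Inside each cell this gives
$$u'-Lu\ge\frac{\varepsilon_1}{2h}\,u. \tag{18}$$
The prefactor gains a factor $e^{\varepsilon_1}$ at each boundary, including $S_0$, which exceeds the mismatch there. It lies between $e^{\varepsilon_1}$ and $e^{\varepsilon/4}$, so $q\le u\le(1+\varepsilon)q$. This proves Proposition 3. ∎

### 4. Exact event times

Compare a uniform variate with (7), using binary search over the cells. This detects survival to $S_0$, or abandonment at a boundary, or the cell containing the next event.

Within that cell, the event time has density proportional to $e^{\Gamma_\alpha s}(\Gamma_\alpha u_\alpha+u'_\alpha)$. By (18), the bracket is at least $\varepsilon_1u_\alpha/(2h)$. The coefficient bounds above then show that the logarithmic derivative of the density is at most $AJ^{O(1)}/(\varepsilon_1h)$ in modulus.

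After $O(\lambda)$ bisections, the density varies by at most a factor 2 on the selected interval. Rejection from the uniform distribution on that interval gives an exact time. Choosing the destination takes $O(D)$ polynomial evaluations.

At $S_0$, a sequential search finds $k$ in $O(k+1)$ operations. An abandoned search takes $O(k_*)$ operations and has probability at most $\varepsilon$. With $\varepsilon=1/\log(4/\eta)$, its expected cost is $O(K)$.
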